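\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Local H\"older regularity for nonlocal total variation denoising\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the denoising model with a nonlocal total variation of order $s\in(0,1)$ and a quadratic fidelity term. We prove that the minimizer is locally $\beta$-H\"older continuous in every open set where the datum is, in every dimension and for every $\beta\in(0,1]$. This was known in two dimensions, for $\beta>1-s$ and the fractional kernel. For bounded data we allow any measurable kernel comparable to the fractional one. For the fractional kernel we allow any datum in $L^2$, and we obtain an optimal local estimate of the modulus of continuity, which also holds for the gradient flow.
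\end{abstract}

\tableofcontents

\section{Introduction}
Let $n\ge1$, $s\in(0,1)$, $\Lambda\geq1$, and let $K$ be an even measurable function on $\R^n\setminus\{0\}$ such that
\begin{equation}\label{K}
\Lambda^{-1}|z|^{-n-s}\chi_{B_1}(z)\le K(z)\le\Lambda|z|^{-n-s}.
\end{equation}
Given a datum $f\in L^2(\R^n)$, we are interested in the minimizer in $L^2(\R^n)$ of
\[
\F_{K,f}(u):=[u]_K+\frac12\int_{\R^n}(u-f)^2\,dx,\qquad [u]_K:=\frac12\iint K(x-y)|u(x)-u(y)|\,dx\,dy .
\]
It exists and is unique, because $\F_{K,f}$ is lower semicontinuous, coercive and strictly convex. The model case is the fractional kernel $K(z)=|z|^{-n-s}$.

This functional is a nonlocal version of the one of Rudin, Osher and Fatemi \cite{ROF}, where $\int|Du|$ takes the place of $[u]_K$. For the classical functional, Caselles, Chambolle and Novaga \cite{CCN} showed that local H\"older continuity passes from $f$ to $u$ if $n\le7$. Mercier \cite{Mercier} and Porretta \cite{Porretta} obtained continuity and Lipschitz results, respectively, in all dimensions.

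For the nonlocal functional, the closest earlier result is due to Novaga and Onoue \cite{NO}: if $n=2$, $K(z)=|z|^{-2-s}$, $\beta\in(1-s,1]$ and $f\in L^2\cap L^\infty\cap C^{0,\beta}_{loc}(\R^2)$, then $u\in C^{0,\beta}_{loc}(\R^2)$. Their argument needs level sets of class $C^2$, which is the reason for the restrictions on $n$ and $\beta$. Among related works, Bessas \cite{Bessas} studied the model with $L^1$ fidelity, and Bucur, Dipierro, Lombardini and Valdinoci \cite{BDLV} proved the continuity of minimizers of the $W^{s,1}$ seminorm. Diening, Gmeineder, Kassmann and Schleef \cite{DGKS} recently obtained H\"older estimates for nonlocal functionals of linear growth, under an ellipticity condition which excludes $[\,\cdot\,]_K$.

We remove the restrictions on the dimension, the exponent and the form of the kernel, and we ask for regularity of $f$ only where we prove that of $u$. For $R,h>0$ we set
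\[
K^R:=K\chi_{\R^n\setminus B_R},\qquad \tau_R(h):=\sup_{|e|\le h}\|K^R(\cdot+e)-K^R\|_{L^1(\R^n)} .
\]
We always have $\tau_R(h)\to0$ as $h\to0$, and $\tau_R(h)=O(h)$ for the fractional kernel.

\begin{theorem}\label{main}
Let $n\ge1$, let $K$ satisfy \eqref{K}, let $f\in L^2(\R^n)$, and let $u$ be the minimizer of $\F_{K,f}$. Let $\Omega\subset\R^n$ be open.
\begin{itemize}
\item[(i)] If $f$ is continuous in $\Omega$, so is $u$.
\item[(ii)] Let $\beta\in(0,1]$. Assume either that $f\in L^\infty(\R^n)$, or that $\tau_R(h)=O(h^\beta)$ as $h\to0$ for each $R\in(0,1]$. If $f\in C^{0,\beta}_{loc}(\Omega)$, then $u\in C^{0,\beta}_{loc}(\Omega)$.
\end{itemize}
\end{theorem}

The alternative in (ii) cannot simply be dropped: Proposition \ref{counter} gives a counterexample with $n=1$ and $s<1/2$. We do not know whether it is needed for $s\ge1/2$. Theorem \ref{main} follows from an estimate for the modulus of continuity
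\[
\omega_v(h;U):=\esssup\{|v(x)-v(y)| : x,y\in U,\ |x-y|<h\}.
\]

\begin{theorem}\label{modulus}
Let $K,f,u,\Omega$ be as in Theorem \ref{main}, with $f\in L^\infty(\Omega)$. Let $\Omega'\Subset\Omega$ be open, $\eps\in(0,\frac12]$ and $R:=\min\{1,\frac1{10}\dist(\Omega',\R^n\setminus\Omega)\}$. There are $C,h_0>0$, depending only on $n,s,\Lambda,\eps,R$ and $\|f\|_{L^\infty(\Omega)}$, such that
\[
\omega_u(h;\Omega')\le\omega_f((1+\eps)h;\Omega)+Ch+\tau_R(2h)\qquad\text{for }0<h\le h_0 .
\]
If $f\in L^\infty(\R^n)$, the term $\tau_R(2h)$ can be omitted, with $C$ depending also on $\|f\|_{L^\infty(\R^n)}$.
\end{theorem}

For homogeneous Lipschitz kernels, and in particular for the fractional one, we can take $\eps=0$ and constants independent of $f$.

\begin{theorem}\label{sharp}
Let $K$ be even, positive, homogeneous of degree $-n-s$ and Lipschitz on the unit sphere. There is $C=C(n,s,K)$ such that, for all $f\in L^2(\R^n)$, $x_0\in\R^n$, $R>0$ and $0<h\le R/C$, the minimizer $u$ of $\F_{K,f}$ satisfies
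\begin{equation}\label{sharpest}
\omega_u(h;B_R(x_0))\le\omega_f(h;B_{2R}(x_0))+\frac{Ch}{R^{1+s}} .
\end{equation}
Moreover, the $L^2$ gradient flow $v(t)$ of $[\,\cdot\,]_K$ with $v(0)=f$ satisfies, for all $t>0$,
\begin{equation}\label{flow}
\omega_{v(t)}(h;B_R(x_0))\le\omega_f(h;B_{2R}(x_0))+\frac{Cth}{R^{1+s}} .
\end{equation}
\end{theorem}

The coefficient $1$ of $\omega_f$ in \eqref{sharpest} is optimal. For $n\ge2$ the last term is optimal too, up to the value of $C$ (Proposition \ref{optimal}).

As in \cite{CCN,NO}, we use that $\{u>t\}$ has prescribed curvature $f-t$, and we bound from below the distance between the boundaries of two super-level sets. However, we use no smoothness of these boundaries. We first show that they have finite Minkowski content. For differentiable kernels, perimeter bounds were proved by Cinti, Serra and Valdinoci \cite{CSV}; we borrow their idea of comparing a set with its translates, but we argue by induction on scales. We then run a De Giorgi iteration for the distance functions in the gap between the two boundaries, using the nonlocal term of the energy as in \cite{CCV}. This step plays the role of the Harnack inequality of Cabr\'e and Cozzi \cite{CC} for the nonlocal Jacobi operator, on which the strict maximum principle of \cite{DSV} is based. Theorem \ref{sharp} is proved by doubling the variables, in the spirit of \cite{IL}, with balls of variable radius as in \cite{Caf}.

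The paper is organized as follows. Section \ref{notation} fixes the notation. Section \ref{prelim} contains the basic properties of super-level sets. In Section \ref{holder} we prove the three theorems and discuss their optimality.

\section{Notation}\label{notation}
We write $B_r:=B_r(0)$, $E^c:=\R^n\setminus E$, and
\[
L(A,A'):=\int_A\int_{A'}K(x-y)\,dy\,dx,\qquad P_K(E):=L(E,E^c).
\]
All sets are measurable. When we speak of $\overline E$, $\partial E$ or $\dist(\cdot,E)$, we choose the usual representative of $E$. For it, $x\in\overline E$ if and only if $|E\cap B_r(x)|>0$ for all $r>0$, and the same holds for $E^c$. We set $\Gamma_h(E):=\{\dist(\cdot,\partial E)\le h\}$.

\begin{definition}
Let $U$ be a ball and $g\in L^1(U)$. A set $E$ is a \emph{$g$-subsolution} in $U$ if
\begin{equation}\label{sub}
L(A,E^c)\le L(A,E\setminus A)+\int_Ag\,dx\qquad\text{for every }A\subset E\cap U .
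\end{equation}
For a constant $M\ge0$, we call $E$ \emph{$M$-minimal} in $U$ if both $E$ and $E^c$ are $M$-subsolutions in $U$.
\end{definition}

Inequality \eqref{sub} says that removing $A$ from $E$ does not decrease $P_K(E)-\int_Eg$. Taking $A=E\cap U$ we see that
\begin{equation}\label{finite}
L(E\cap U,E^c)\le P_K(U)+\|g\|_{L^1(U)}<\infty .
\end{equation}
If $E$ is a $g$-subsolution in $U$, then $E/r$ is an $r^sg(r\,\cdot)$-subsolution in $U/r$ for the kernel $r^{n+s}K(r\,\cdot)$. This kernel again satisfies \eqref{K} if $r\le1$.

We shall twice use the following elementary fact: if $Y_j\geq0$, $Y_{j+1}\le C^{j+1}Y_j^{1+\alpha}$ with $\alpha>0$, and the first term of the sequence is below a positive threshold depending on $C$ and $\alpha$, then $Y_j\to0$.

In \cite{NO} the competitors are also required to lie in $L^1(\R^n)$. Theorems \ref{main} and \ref{modulus} apply equally to that class, since their proofs only use bounded perturbations with compact support.

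\section{Preliminary results}\label{prelim}

\subsection{Super-level sets of minimizers}
Let $u$ be the minimizer of $\F_{K,f}$. We call $t\in\R$ a \emph{good level} if $P_K(\{u>t\})<\infty$. By the coarea formula $[u]_K=\int_\R P_K(\{u>t\})\,dt$, almost every level is good. The following is a form of the minimality of super-level sets used in \cite{NO}.

\begin{lemma}\label{levels}
If $t$ is a good level, then in every ball $\{u>t\}$ is an $(f-t)$-subsolution and $\{u\le t\}$ is a $(t-f)$-subsolution.
\end{lemma}
\begin{proof}
Let $E=\{u>t\}$ and let $A\subset E$ be bounded. We may assume $L(A,E\setminus A)<\infty$, so that $P_K(A)<\infty$. For $\lambda>0$, the inequality $\F_{K,f}(u-\lambda\chi_A)\ge\F_{K,f}(u)$ reads
\[
0\le\int_A\int_{A^c}\frac{|u(x)-u(y)-\lambda|-|u(x)-u(y)|}{\lambda}K(x-y)\,dy\,dx+\int_A(f-u)\,dx+\frac\lambda2|A| .
\]
The quotient lies in $[-1,1]$, and for $y\in E^c$ it tends to $-1$ as $\lambda\to0$. Since $u>t$ in $A$, we get \eqref{sub} with $g=f-t$. For $\{u\le t\}$ we use $u+\lambda\chi_A$ in the same way.
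\end{proof}

\subsection{Comparison between subsolutions}
\begin{lemma}\label{union}
A countable union of $g$-subsolutions in $U$ is a $g$-subsolution in $U$.
\end{lemma}
\begin{proof}
Let first $E=E_1\cup E_2$, and let $A\subset E\cap U$ with $L(A,E\setminus A)<\infty$. Applying \eqref{sub} to $A_1=A\cap E_1\subset E_1$ and to $A_2=A\setminus E_1\subset E_2$ gives
\begin{align*}
L(A_1,E^c)+L(A_1,A_2)&\le L(A_1,E\setminus A)+\textstyle\int_{A_1}g,\\
L(A_2,E^c)&\le L(A_2,E\setminus A)+L(A_1,A_2)+\textstyle\int_{A_2}g .
\end{align*}
The first line shows that $L(A_1,A_2)$ is finite, and the sum of the two lines is \eqref{sub}. If subsolutions $E_j$ increase to $E$, then $L(A\cap E_j,E^c)\le L(A,E\setminus A)+\int_{A\cap E_j}g$, and we let $j\to\infty$.
\end{proof}

\begin{lemma}\label{compare}
Let $V_i$ be a $g_i$-subsolution in $B_{r+\sigma}$ for $i=1,2$, where $r,\sigma>0$ and $g_1+g_2\le q\in\R$. Set $A=V_1\cap V_2$ and $O=(V_1\cup V_2)^c$. Then
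\[
\frac1\sigma\int_r^{r+\sigma}\Big(L(A\cap B_t,O)-\frac q2|A\cap B_t|\Big)dt\le\int_{A\cap B_{r+\sigma}}\int_A\min\Big\{1,\frac{|x-y|}\sigma\Big\}K(x-y)\,dy\,dx .
\]
\end{lemma}
\begin{proof}
With $A'=A\cap B_t$, inequality \eqref{sub} for $V_1$ is
\[
L(A',O)+L(A',V_2\setminus V_1)\le L(A',A\setminus B_t)+L(A',V_1\setminus V_2)+\textstyle\int_{A'}g_1 .
\]
We add the same inequality with the indices exchanged. The mixed terms are finite by \eqref{finite} and cancel, so $L(A',O)-\frac q2|A'|\le L(A',A\setminus B_t)$. Now we average in $t$, noting that the set of $t\in(r,r+\sigma)$ with $|x|<t\le|y|$ has length at most $\min\{\sigma,|x-y|\}$.
\end{proof}

\subsection{Density estimates and local boundedness}
The next lemma is the density estimate of Caffarelli, Roquejoffre and Savin \cite{CRS}. We include the proof for kernels satisfying \eqref{K}.

\begin{lemma}\label{density}
Let $E$ be an $M$-subsolution in $B_r(x)$, with $r\le1$ and $x\in\overline E$. Then $|E\cap B_r(x)|\ge cr^n$, where $c=c(n,s,\Lambda,M)>0$.
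\end{lemma}
\begin{proof}
By scaling we take $B_r(x)=B_1$. Let $V(t)=|E\cap B_t|$, and suppose $V(1)\le|B_1|/2$. Put $A=E\cap B_t$. Each point of $A$ is the center of a ball of measure $2|A|$, at least half of which lies in $A^c$. Together with \eqref{sub}, this gives
\[
cV(t)^{1-s/n}\le P_K(A)\le2L(A,B_t^c)+MV(t)\le C\int_{E\cap B_t}(t-|y|)^{-s}\,dy .
\]
Integrating over $(t_{j+1},t_j)$, where $t_j=\frac12+2^{-j-1}$, we find $V(t_{j+1})\le C^{j+1}V(t_j)^{n/(n-s)}$. If $V(1)$ were too small we would get $V(1/2)=0$, contrary to $0\in\overline E$.
\end{proof}

\begin{lemma}\label{bounded}
Let $u$ be the minimizer of $\F_{K,f}$ and $R\le1$. Then
\[
\|u\|_{L^\infty(B_R(x))}\le\|f\|_{L^\infty(B_{2R}(x))}+C(n,s,\Lambda)R^{-s}.
\]
\end{lemma}
\begin{proof}
Let $t>M_1:=\|f\|_{L^\infty(B_{2R}(x))}$ be a good level such that $E=\{u>t\}$ has positive measure in $B_R(x)$. By Lemmas \ref{levels} and \ref{density}, the latter with $M=0$, the set $A=E\cap B_{2R}(x)$ has measure at least $cR^n$. By \eqref{sub}, $(t-M_1)|A|\le P_K(B_{2R})\le CR^{n-s}$, so $t\le M_1+CR^{-s}$. The same applies to $-u$.
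\end{proof}

\section{H\"older regularity of minimizers}\label{holder}

\subsection{Size of the boundaries of super-level sets}
\begin{proposition}\label{size}
Let $E$ be $M$-minimal in $B_{4r}(x)$, with $r\le1$, and let $a=\dist(\cdot,E)$. There is $C=C(n,s,\Lambda,M)$ such that
\begin{align}
|\Gamma_h(E)\cap B_{2r}(x)|&\le Chr^{n-1}&&\text{for every }h>0,\label{mink}\\
|\{a\in I\}\cap B_r(x)|&\le C|I|r^{n-1}&&\text{for every interval }I\subset(0,\infty).\label{strip}
\end{align}
\end{proposition}
\begin{proof}
By scaling we take $x=0$ and $r=1$. Set
\[
\mu(h,\rho):=\sup_{|e|\le h}|(E\triangle(E+e))\cap B_\rho| .
\]
Let $h\le\frac1{100}$ and $\rho\le3$. If $y\in\Gamma_{3h/2}(E)\cap B_\rho$, then $B_{2h}(y)$ contains a ball of radius $h/2$ centered on $\partial E$. By Lemma \ref{density}, the mean of $|\chi_E(y-e)-\chi_E(y)|$ over $e\in B_{2h}$ is at least $c$. Integrating in $y$,
\begin{equation}\label{tube}
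|\Gamma_{3h/2}(E)\cap B_\rho|\le C\mu(2h,\rho).
\end{equation}

Now let $|e|\le h$ and $2\le\rho\le3-2\sqrt h$, and write $\mu^*=\mu(2h,\rho+2\sqrt h)$. The function $w=\chi_{E+e}-\chi_E$ equals $1$ on $A=(E+e)\setminus E$, equals $-1$ on $O=E\setminus(E+e)$, and vanishes elsewhere. Put
\[
Z_1=A\cap(O+e)\cap B_{\rho+h},\qquad Z_2=O\cap(A+e)\cap B_{\rho+h}.
\]
Since $w+w(\cdot-e)=\chi_{E+2e}-\chi_E$, in $B_{\rho+h}$ we have
\[
|w|+|w(\cdot-e)|=|\chi_{E+2e}-\chi_E|+2\chi_{Z_1}+2\chi_{Z_2}.
\]
Therefore
\begin{equation}\label{doubling}
2\int_{B_\rho}|w|\le\mu^*+2|Z_1|+2|Z_2| .
\end{equation}
Lemma \ref{compare}, with $V_1=E+e$, $V_2=E^c$, $q=2M$ and $\sigma=\sqrt h$, gives
\[
L(A\cap B_{\rho+h},O)\le(M+C\sigma^{-s})\,|A\cap B_{\rho+h+\sigma}|\le Ch^{-s/2}\mu^* .
\]
Take a grid of cubes of diameter $h/2$, and let $Q_1,\dots,Q_J$ be those which meet $Z_1$. As $A\subset\Gamma_h(E)$, \eqref{tube} gives $Jh^n\le C\mu^*$. Moreover $Z_1\cap Q_j\subset A$ and $(Z_1\cap Q_j)-e\subset O$, and points of these two sets are at most $3h/2$ apart. Hence
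\[
|Z_1|^2\le J\sum_j|Z_1\cap Q_j|^2\le CJh^{n+s}L(A\cap B_{\rho+h},O)\le Ch^{s/2}(\mu^*)^2 .
\]
Exchanging $E$ and $E^c$ gives the same bound for $Z_2$. Thus \eqref{doubling} yields
\[
\mu(h,\rho)\le\tfrac12\big(1+Ch^{s/4}\big)\,\mu(2h,\rho+2\sqrt h).
\]
We iterate this from $(h,2)$ until the first argument exceeds $\frac1{100}$. The radii stay below $3$, and the product of the factors $1+C(2^jh)^{s/4}$ stays bounded. So $\mu(h,2)\le Ch$, and \eqref{tube} gives \eqref{mink} for small $h$. For the other values of $h$, \eqref{mink} is trivial.

Since $|\nabla a|=1$ a.e.\ in $\{a>0\}$, the positive level sets of $a$ are negligible, and we may take $I=(\alpha,\alpha+\gamma)$. If $\gamma\ge\alpha$, then \eqref{strip} follows from $\{0<a<2\gamma\}\subset\Gamma_{2\gamma}(E)$. If $\gamma<\alpha$, we use the distributional inequality $\Delta a\le(n-1)/a$, valid in $\{a>0\}$ for every distance function. We test it with $\zeta\,\theta(a)$. Here $\zeta\in C_c^\infty(B_2)$ is nonnegative and equals $1$ in $B_1$, while $\theta$ vanishes outside $(\alpha/2,\alpha+\gamma)$, equals $1$ at $\alpha$, and is affine on the two intervals in between. We obtain
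\[
\frac1\gamma|\{a\in I\}\cap B_1|\le C\Big(1+\frac1\alpha\Big)|\{0<a<2\alpha\}\cap B_2|\le C\Big(1+\frac1\alpha\Big)\min\{\alpha,1\}\le C. \qedhere
\]
\end{proof}

\subsection{Distance between super-level sets}
The following separation estimate is the core of the paper.

\begin{proposition}\label{gap}
Let $K$ satisfy \eqref{K} and vanish outside $B_1$. Given $M\ge0$ and $\eps\in(0,\frac12]$, there are $C,h_0>0$, depending only on $n,s,\Lambda,M,\eps$, with the following property. Let $E_1,E_2$ be $M$-minimal in $B_8$, with $|E_1\cap E_2|=0$, and let $E_i$ be a $g_i$-subsolution in $B_{1/2}$, with $g_i$ bounded. Let $0<h\le h_0$ and $\delta>0$, and assume that
\[
g_1(x)+g_2(y)\le-\delta\qquad\text{for a.e. }(x,y)\in B_{1/2}\times B_{1/2}\text{ with }|x-y|<(1+\eps)h .
\]
If $\dist(0,E_i)\le h/2$ for $i=1,2$, then $\delta\le Ch$.
\end{proposition}
\begin{proof}
Set $a_i=\dist(\cdot,E_i)$, $m=\max\{a_1,a_2\}$ and $\bar k=(1+\eps)h/2$. A closed ball which meets both $\overline{E_1}$ and $\overline{E_2}$ meets $\partial E_1$, so
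\begin{equation}\label{near}
\dist(\cdot,\partial E_1)\le m .
\end{equation}
For $x\in B_{3/8}$ let $G_i(x)=\esssup_{B_{\bar k}(x)}g_i$, so that $G_1+G_2\le-\delta$. For $0<k\le\bar k$, the set $\{a_i<k\}$ agrees a.e.\ with the union of the sets $E_i+e$, $e\in\mathbb Q^n\cap B_k$. By Lemma \ref{union}, it is a $G_i$-subsolution in $B_{3/8}$.

\medskip\noindent\emph{Step 1: an integral inequality.} Write $x\prec y$ if $a_1(x)<a_1(y)$ and $a_2(x)<a_2(y)$. Let $\psi\ge0$ be Lipschitz with compact support in $B_{3/8}$, and suppose that $a_i>0$ and $a_i+\psi\le\bar k$ on $\{\psi>0\}$, for $i=1,2$. We claim that
\begin{equation}\label{weak}
2\iint_{x\prec y}(\psi(x)-\psi(y))K(x-y)\,dx\,dy+\delta\int\psi\,dx\le0 .
\end{equation}
For $\lambda\in(0,1)$, apply \eqref{sub} to the set $\{a_i<k\}$ and its subset $\{a_i<k\le a_i+\lambda\psi\}$, which is empty if $k>\bar k$. Integrating in $k$, the coarea formula gives
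\[
\frac12\iint\Big(|a_i(x)-a_i(y)|-|a_i(x)-a_i(y)+\lambda(\psi(x)-\psi(y))|\Big)K(x-y)\,dx\,dy\le\lambda\int G_i\psi\,dx .
\]
Only pairs in $B_2\times B_2$ contribute, and there all the integrals converge. For a.e.\ pair with $\psi(x)\ne\psi(y)$ we have $a_i(x)\ne a_i(y)$, because positive level sets of $a_i$ are negligible. Dividing by $\lambda$ and letting $\lambda\to0$,
\[
-\frac12\iint\sgn(a_i(x)-a_i(y))\,(\psi(x)-\psi(y))K(x-y)\,dx\,dy\le\int G_i\psi\,dx .
\]
We add the two inequalities. The two signs cancel unless $x\prec y$ or $y\prec x$, and \eqref{weak} follows.

\medskip\noindent\emph{Step 2: $m>0$ in $\overline{B_{1/4}}$.} Suppose that $m(\bar x)=0$ with $|\bar x|\le\frac14$. For small $k$ let $A=\{m<k\}$. By \eqref{near} and \eqref{mink}, summing over dyadic annuli,
\[
\int_A|x-y|K(x-y)\,dy\le C\sum_{t=2^{-l}\le1}t^{-s}\min\{k,t\}\le Ck^{1-s}\qquad\text{for }x\in B_{3/8}.
\]
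Lemma \ref{compare}, with $V_i=\{a_i<k\}$ and $q=-\delta$, then gives
\[
\delta\,|A\cap B_r(\bar x)|\le C\sigma^{-1}k^{1-s}\,|A\cap B_{r+\sigma}(\bar x)|\qquad\text{if }r+\sigma\le\tfrac18 .
\]
We choose $\sigma=2Ck^{1-s}/\delta$ and iterate from $r=\frac1{16}$. Since $B_k(\bar x)\subset A$, we get $|B_k|\le|B_1|\,2^{-\lfloor1/(16\sigma)\rfloor}$. This is false for small $k$.

\medskip\noindent\emph{Step 3: choice of a ball.} Let $d(x)=\frac14-|x|$. By Step 2, $m/d^2$ attains its minimum over $B_{1/4}$ at some point $x_0$. Set $m_0=m(x_0)>0$ and $\rho=d(x_0)/10$. Comparing $x_0$ with $0$ and with the points of $B_\rho(x_0)$, we have
\begin{equation}\label{ball}
m_0\le h/2,\qquad m_0\le800h\rho^2,\qquad m\ge0.81\,m_0\ \text{ in }B_\rho(x_0).
\end{equation}
We take $h_0$ so small that $m_0\le\rho/4$. For $j\ge0$ define
\begin{gather*}
k_j=\Big(1+\frac\eps2+\frac{\eps}{2^{j+1}}\Big)m_0,\qquad \gamma_j=\frac{k_j-k_{j+1}}2=\frac{\eps m_0}{2^{j+3}},\qquad \ell_j=k_j-\gamma_j,\\
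\rho_j=(1+2^{-j})\frac\rho4,\qquad\sigma_j=\frac{\rho_j-\rho_{j+1}}2=\frac{\rho}{2^{j+4}},\qquad S_j=\{m<k_j\}\cap B_{\rho_j}(x_0).
\end{gather*}
Both $a_1$ and $a_2$ are positive on $S_0$. Indeed, suppose that $x\in S_0$ and, say, $a_1(x)=0$. The midpoint between $x$ and a nearest point of $\overline{E_2}$ lies in $B_\rho(x_0)$, and there $m<k_0/2\le0.75\,m_0$, contrary to \eqref{ball}. Since $m$ is $1$-Lipschitz, and by \eqref{near} and \eqref{mink}, we also have
\begin{equation}\label{Sj}
B_{\eps m_0/2}(x_0)\subset S_j\quad\text{for all }j,\qquad |S_0|\le Cm_0\rho^{n-1}.
\end{equation}

\medskip\noindent\emph{Step 4: a Caccioppoli inequality.} Let $\eta$ be a $\sigma_j^{-1}$-Lipschitz function with values in $[0,1]$, equal to $1$ in $B_{\rho_{j+1}}(x_0)$ and to $0$ outside $B_{\rho_{j+1}+\sigma_j}(x_0)$. Let $\psi=(\ell_j\eta-m)_+$. Then $\{\psi>0\}\subset S_j$, we have $\psi\ge\gamma_j$ on $S_{j+1}$, and $\psi$ is admissible in \eqref{weak}.

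We first bound the negative part of the double integral in \eqref{weak}. Suppose that $x\prec y$ and $\psi(y)>\psi(x)$. Then $y\in S_j$, $m(y)>m(x)$, and
\[
\big(\psi(y)-\psi(x)\big)+\big(m(y)-m(x)\big)\le\ell_j(\eta(y)-\eta(x))\le\theta(|x-y|),\qquad\theta(t):=2m_0\min\Big\{1,\frac t{\sigma_j}\Big\}.
\]
So both brackets are at most $\theta(|x-y|)$. For fixed $y$ and $t\le1$, every such $x\in B_t(y)$ therefore has $m(x)$ in an interval of length $\theta(t)$. The set $\{m=0\}\subset\partial E_1$ is negligible in $B_2$ by \eqref{mink}. Hence \eqref{strip}, applied to $a_1$ and $a_2$, shows that these $x$ have measure at most $C\theta(t)t^{n-1}$. Summing over dyadic annuli, and using $s<1$,
\[
\iint_{x\prec y}(\psi(y)-\psi(x))_+K(x-y)\,dx\,dy\le C|S_j|\sum_{t=2^{-l}\le1}\theta(t)^2t^{-1-s}\le Cm_0^2\sigma_j^{-1-s}|S_j| .
\]
Next let $W_j=\{a_1\ge\ell_j\}\cap\{a_2\ge\ell_j\}$. If $x\in S_{j+1}$ and $y\in W_j$, then $x\prec y$ and $\psi(y)=0$. Thus \eqref{weak} gives
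\begin{equation}\label{cacc}
\gamma_j\big(\delta|S_{j+1}|+L(S_{j+1},W_j)\big)\le Cm_0^2\sigma_j^{-1-s}|S_j| .
\end{equation}

\medskip\noindent\emph{Step 5: iteration.} Let $x\in S_{j+1}$ and $C_1m_0\le t\le\sigma_j$, with $C_1$ large. By \eqref{near}, $x$ is within $2m_0$ of $\partial E_1$. By Lemma \ref{density}, both $E_1$ and $E_1^c$ have measure at least $ct^n$ in $B_t(x)$. By \eqref{mink}, the set $\{a_1<2m_0\}\setminus E_1$ has measure at most $Cm_0t^{n-1}\le ct^n/2$ there. So for $0<k<2m_0$, both $\{a_1<k\}$ and its complement have measure at least $ct^n/2$ in $B_t(x)$. The relative isoperimetric inequality and the coarea formula give
\[
|\{\ell_j<a_1<k_j\}\cap B_t(x)|\ge c_1\gamma_jt^{n-1}.
\]
A point of this set belongs to $W_j$ if $a_2\ge\ell_j$ there, and to $S_j$ otherwise. Consequently
\begin{equation}\label{gain}
L(S_{j+1},W_j)\ge c\gamma_jt^{-1-s}|S_{j+1}|\qquad\text{if }C_1m_0\le t\le\sigma_j\text{ and }2|S_j|\le c_1\gamma_jt^{n-1}.
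\end{equation}

Set $Y_j=|S_j|/(m_0\rho^{n-1})$. We claim that $Y_1\ge c$. For $n=1$ this is contained in \eqref{Sj}. For $n\ge2$ let $t_j=C_2\rho\,(2^jY_j)^{1/(n-1)}$. If $C_2$ is large, then $2|S_j|\le c_1\gamma_jt_j^{n-1}$, and $t_j\ge C_1m_0$ by \eqref{Sj}. If $t_j\le\sigma_j$, then \eqref{cacc} and \eqref{gain} yield
\[
Y_{j+1}\le C4^j(t_j/\sigma_j)^{1+s}Y_j .
\]
If $t_j>\sigma_j$ the same inequality holds, because $Y_{j+1}\le Y_j$. Hence $Y_{j+1}\le C^{j+1}Y_j^{1+(1+s)/(n-1)}$ for all $j$. By \eqref{Sj}, $Y_j$ does not tend to $0$, and the claim follows.

Finally, \eqref{cacc} with $j=0$, together with $Y_1\ge c$, $Y_0\le C$ and \eqref{ball}, gives
\[
\delta\le Cm_0\rho^{-1-s}\le Ch\rho^{1-s}\le Ch.\qedhere
\]
\end{proof}

\subsection{Proof of the main regularity result}
\begin{proof}[Proof of Theorem \ref{modulus}]
By Lemma \ref{bounded}, $|u|\le M_0:=\|f\|_{L^\infty(\Omega)}+CR^{-s}$ a.e.\ in $\Omega'$. Let $h\le R$ and $0<D<\omega_u(h;\Omega')$. There are Lebesgue points $x_1,x_2\in\Omega'$ of $u$ with $|x_1-x_2|<h$, and good levels $t_1,t_2\in[-M_0,M_0]$, such that
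\[
u(x_2)<t_2<t_1<u(x_1),\qquad t_1-t_2>D .
\]
The sets $E_1=\{u>t_1\}$ and $E_2=\{u\le t_2\}$ are disjoint, and $x_i\in\overline{E_i}$. We place the origin at $(x_1+x_2)/2$, so that $B_{8R}\subset\Omega$.

Let $K_0=K-K^R$. By Lemma \ref{levels}, both sets are $M$-minimal in $B_{8R}$ for the kernel $K_0$, with $M=M_0+\|f\|_{L^\infty(\Omega)}+\|K^R\|_{L^1}$. Set $v_i=K^R*(\chi_{E_i}-\chi_{E_i^c})$. Two points of $B_{R/2}$ do not interact through $K^R$. So, again by Lemma \ref{levels}, $E_i$ is a $g_i$-subsolution in $B_{R/2}$ for $K_0$, where
\[
g_1=f-t_1+v_1,\qquad g_2=t_2-f+v_2 .
\]
Since the sets are disjoint, $v_2\le-v_1$. Hence, for a.e.\ $x,y\in B_{R/2}$ with $|x-y|<(1+\eps)h$,
\[
g_1(x)+g_2(y)\le\omega_f((1+\eps)h;\Omega)+\omega_{v_1}(2h;\R^n)-D=:-\delta .
\]
If $\delta>0$ and $h/R$ is small, we rescale by $R$ and apply Proposition \ref{gap}, obtaining $R^s\delta\le Ch/R$. In any case, then,
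\[
D\le\omega_f((1+\eps)h;\Omega)+CR^{-1-s}h+\omega_{v_1}(2h;\R^n).
\]
Clearly $\omega_{v_1}(2h;\R^n)\le\tau_R(2h)$, which proves the first assertion.

If $f\in L^\infty(\R^n)$, then $E_1$ is $(M_0+\|f\|_{L^\infty})$-minimal for $K$ in every ball. By \eqref{mink}, the set $E_1\triangle(E_1+e)$ has measure at most $C|e|$ in every ball of radius $1$. Since $K^R(z)\le C_R(1+|z|)^{-n-s}$, summing over a covering of $\R^n$ by unit balls gives $\omega_{v_1}(2h;\R^n)\le Ch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{modulus} to two open sets $\Omega'\Subset\Omega''\Subset\Omega$. As $h\to0$, we get $\omega_u(h;\Omega')\to0$ in case (i), and $\omega_u(h;\Omega')=O(h^\beta)$ in case (ii). Since $u$ is bounded in $\Omega'$, the conclusions follow.
\end{proof}

\subsection{The sharp estimate for homogeneous kernels}
In this subsection $K$ is as in Theorem \ref{sharp}, and we write $K(S):=\int_SK\,dz$. We need the Euler--Lagrange inequality at points with an exterior ball. It goes back to \cite{CRS}, and the proof below uses the calibration argument of Cabr\'e \cite{Cabre}.

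\begin{lemma}\label{visc}
Let $E$ be a $g$-subsolution in a ball centered at $0\in\overline E$, with $g$ continuous. Assume that $E$ is disjoint from an open ball $B$ with $0\in\partial B$. Let $\Pi\supset B$ be the open half-space with $0\in\partial\Pi$. Then $K(E\cap\Pi)<\infty$ and
\[
H(E):=2K(E^c\setminus\Pi)-2K(E\cap\Pi)\le g(0).
\]
\end{lemma}
\begin{proof}
We have $K(E\cap\Pi)\le K(\Pi\setminus B)<\infty$, because $s<1$. Shrinking $B=B_r(p)$, we may assume $\overline B\cap\overline E=\{0\}$. The sets $A=E\cap B_{r+\lambda}(p)$ have positive measure and shrink to $0$ as $\lambda\to0$. For $x\in A$, let $D_x=B_{|x-p|}(p)$, and let $\Pi_x\supset D_x$ be the half-space tangent at $x$. For a.e.\ $y$,
\[
\big(\chi_{D_x}-\chi_{D_x^c}+2\chi_{E^c\setminus D_x}\big)(y)=\chi_{E^c}(y)-\chi_{E\setminus A}(y)+\chi_A(y)\sgn(|x-p|-|y-p|).
\]
Multiply by $K^\eta(x-y)$ and integrate over $x\in A$ and $y\in\R^n$. The last term disappears by antisymmetry. Letting $\eta\to0$ and using \eqref{sub}, we get
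\[
\int_A\Big(2\int_{E^c\setminus D_x}K(x-y)\,dy-2\int_{\Pi_x\setminus D_x}K(x-y)\,dy-g(x)\Big)dx\le0 .
\]
Choose $x\in A$ where the integrand is nonpositive, and let $\lambda\to0$. The second inner integral is continuous in $x$. Fatou's lemma for the first one gives $2K(E^c\setminus B)-2K(\Pi\setminus B)\le g(0)$, and the left-hand side equals $H(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Replacing $f$ by $R^sf(x_0+R\,\cdot)$, we may assume $x_0=0$ and $R=1$. Fix $\varphi=\zeta^2$, where $\zeta\in C_c^\infty(B_{3/2})$, $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For continuous $w$ set
\[
W_h(w):=\sup\{w(x)-w(y):|x-y|<h\varphi(x)\}.
\]
Suppose first that $f\in L^2$ is locally Lipschitz. Then so is $u$, by Theorem \ref{main}. We shall prove that, for $h\le1/C$,
\begin{equation}\label{weighted}
W_h(u)\le W_h(f)+Ch .
\end{equation}

\medskip\noindent\emph{Step 1: the contact points.} Let $0<D<W_h(u)$. There are good levels with $t_1-t_2>D$ such that, for $E_1=\{u>t_1\}$ and $E_2=\{u\le t_2\}$,
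\[
\theta:=\inf\big\{|x-y|/\varphi(x):x\in\overline{E_1},\ y\in\overline{E_2},\ \varphi(x)>0\big\}<h .
\]
Since $u$ is continuous, $\theta$ is positive and is attained at some pair $(x,y)$. Let $\rho=c_0\sqrt{\varphi(x)}$ and $q=\rho\nabla\varphi(x)/\varphi(x)$. For a small constant $c_0$, we have $|q|\le1$ and $\varphi(x+\rho z)\ge\varphi(x)(1+q\cdot z-|z|^2)$ for all $z$. Write $y-x=\rho\lambda\nu$ with $|\nu|=1$ and $\lambda>0$. Then
\begin{equation}\label{lambda}
\lambda\le h/c_0,\qquad\lambda\rho^{-s}\le Ch .
\end{equation}
The sets $X=(E_1-x)/\rho$ and $Y=(E_2-y)/\rho$ have the origin in their closures, and
\begin{equation}\label{constraint}
|\lambda\nu+z'-z|\ge\lambda(1+q\cdot z-|z|^2)\qquad\text{for all }z\in\overline X,\ z'\in\overline Y .
\end{equation}
Taking $z=0$, we see that $Y$ has an exterior ball at $0$, with half-space $\Pi_2=\{z\cdot\nu<0\}$. Taking $z'=0$ and squaring, we get $2\lambda(\nu+\lambda q)\cdot z\le(1+2\lambda^2)|z|^2$ for $z\in\overline X\cap B_{1/2}$. So $X$ has an exterior ball at $0$, with half-space $\Pi_1=\{z\cdot(\nu+\lambda q)>0\}$. Lemmas \ref{levels} and \ref{visc} give
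\[
H(X)+H(Y)\le\rho^s\big(f(x)-t_1+t_2-f(y)\big)\le\rho^s\big(W_h(f)-D\big).
\]
In view of \eqref{lambda}, inequality \eqref{weighted} follows once we show that
\begin{equation}\label{goal}
H(X)+H(Y)\ge-C\lambda .
\end{equation}

\medskip\noindent\emph{Step 2: proof of \eqref{goal}.} Let $Tz=z+\lambda(q\cdot z)\nu$, so that $\Pi_1=\{z:Tz\cdot\nu>0\}$. For $\kappa\ge1$ to be chosen, let $N=8\kappa^2+2$, $r=1/N$, and
\[
\Phi_\pm(z)=(1\mp\kappa\lambda)Tz-N\lambda|z|^2\nu .
\]
If $\kappa\lambda\le\frac12$, the maps $\Psi=\Phi_\pm/(1\mp\kappa\lambda)$ satisfy $|\Psi(z)-z|\le3\lambda|z|$ and $|D\Psi-I|\le5\lambda$ in $B_r$. By the assumptions on $K$,
\[
K(\Phi_\pm(z))\det D\Phi_\pm(z)=(1\mp\kappa\lambda)^{-s}(1+O(\lambda))K(z)\qquad\text{in }B_r,
\]
where the constant in $O(\lambda)$ does not depend on $\kappa$. We fix $\kappa$ large and then take $h$, hence $\lambda$, small. The maps $\Phi_\pm$ are then injective in $B_r$, and
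\begin{equation}\label{jac}
K(\Phi_-(S))\le K(S)\le K(\Phi_+(S))\qquad\text{for every }S\subset B_r .
\end{equation}
Next, $\lambda\nu+\Phi_\pm(z)-z=\lambda(\nu+w)$, where $w=(q\cdot z-N|z|^2)\nu\mp\kappa Tz$. If $0<|z|<r$ and $\pm Tz\cdot\nu\ge0$, then $|w|\le4\kappa|z|$ and
\[
|\nu+w|\le1+\nu\cdot w+\tfrac12|w|^2\le1+q\cdot z-2|z|^2 .
\]
By \eqref{constraint}, for such $z$ we cannot have both $z\in X$ and $\Phi_\pm(z)\in Y$.

Let $\Theta$ be the set of $z\in B_{2r}$ such that $|z\cdot\nu|\le C\lambda|z|^2$ or $||z|-r|\le C\lambda$. Then $K(\Theta)\le C'\lambda$, since $s<1$. For suitable $C$, we have $\Phi_+(B_r\cap\Pi_1)\subset(B_r\setminus\Pi_2)\cup\Theta$ and $B_r\cap\Pi_2\subset\Phi_-(B_r\setminus\Pi_1)\cup\Theta$. Hence, up to negligible sets,
\[
\Phi_+(B_r\cap X\cap\Pi_1)\subset(B_r\cap Y^c\setminus\Pi_2)\cup\Theta,\qquad B_r\cap Y\cap\Pi_2\subset\Phi_-(B_r\cap X^c\setminus\Pi_1)\cup\Theta .
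\]
By \eqref{jac}, the contribution of $B_r$ to $H(X)+H(Y)$ is at least $-4K(\Theta)$. The contribution of $B_r^c$ equals $2\int(1-\chi_X-\chi_Y)K^r\,dz$. As $X$ and $Y+\lambda\nu$ are disjoint, this is at least $-2\tau_r(\lambda)\ge-C\lambda$. This proves \eqref{goal}, and so \eqref{weighted}.

\medskip\noindent\emph{Step 3: conclusion.} Let $J_tf$ be the minimizer of $t[\,\cdot\,]_K+\frac12\|\cdot-f\|_{L^2}^2$. Since $J_tf=tJ_1(f/t)$, \eqref{weighted} gives $W_h(J_tf)\le W_h(f)+Cth$. The function $J_tf$ is again locally Lipschitz, so we can iterate. For $h\le\frac14$ and $j\ge1$ we get
\[
\omega_{(J_{t/j})^jf}(h;B_1)\le W_h\big((J_{t/j})^jf\big)\le W_h(f)+Cth\le\omega_f(h;B_{7/4})+Cth .
\]
For general $f\in L^2$ we apply this to mollifications of $f$, whose moduli in $B_{7/4}$ are at most $\omega_f(h;B_2)$. We can pass to the limit, because $J_t$ is $1$-Lipschitz in $L^2$ and the modulus is lower semicontinuous under $L^2$ convergence. The case $t=j=1$ is \eqref{sharpest}. Since $(J_{t/j})^jf\to v(t)$ in $L^2$ as $j\to\infty$ (see \cite{Brezis}), we also obtain \eqref{flow}.
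\end{proof}

\subsection{Optimality}
\begin{proposition}\label{optimal}
Let $K$ be as in Theorem \ref{sharp}. In \eqref{sharpest}, the coefficient $1$ of $\omega_f$ cannot be replaced by a smaller one. If $n\ge2$, there is $c>0$ such that, for every $R>0$, some datum which is constant in $B_{2R}$ has a minimizer with $\omega_u(h;B_R)\ge chR^{-1-s}$ for $0<h\le R$.
\end{proposition}
\begin{proof}
Let $f\in L^2$ be affine and nonconstant in $B_{2R}$. As $N\to\infty$, we have $N^{-1}J_1(Nf)=J_{1/N}f\to f$ in $L^2$. Applying the estimate to $Nf$ and dividing by $N$ proves the first assertion.

For the second, let $f=N\chi_Q$, where $Q$ is a cube and $N$ is so large that $u\ne0$. By Theorem \ref{main}, $u$ is continuous outside $\partial Q$. If it were locally constant there, it would be a positive multiple of $\chi_Q$, and $Q$ would be an $N$-subsolution. This contradicts Lemma \ref{visc} at a vertex, where $K(Q^c\setminus\Pi)=\infty$. So there is a ball $B_{2R}(x_0)$ in which $f$ is constant, while $u$ is not constant in $B_R(x_0)$. By the triangle inequality along a segment, $\omega_u(h;B_R(x_0))\ge c'h$ for $h\le R$. Translation and the scaling $f\mapsto r^sf(r\,\cdot)$ give all other balls.
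\end{proof}

Finally, we show that a rough kernel and an unbounded datum can together destroy local H\"older regularity.

\begin{proposition}\label{counter}
Let $n=1$ and $s<1/2$. There are a kernel satisfying \eqref{K}, an exponent $\beta<1$, and a datum $f\in L^2(\R)$ which is Lipschitz near $0$, such that the minimizer of $\F_{K,f}$ is not $\beta$-H\"older continuous in any neighborhood of $0$.
\end{proposition}
\begin{proof}
Fix $p\ge6$ with $p(\frac12-s)>1$. For $i\ge2$ let $\alpha_i=3+1/i$ and $I_i=(\alpha_i,\alpha_i+i^{-p})$, and let $S=\bigcup_iI_i$. Let $b(z)$ be the fractional part of $-1/(|z|-3)$ for $3<|z|<4$, and $0$ otherwise. We take $K(z)=|z|^{-1-s}+b(z)$.

For $|x|<1$ let $G=\sum_iG_i$, where $G_i(x)=\int_{I_i}b(y-x)\,dy$. Then $G_i'(x)=b(\alpha_i-x)-b(\alpha_i+i^{-p}-x)$. On $(3,\infty)$ the function $b$ has slope at most $(z-3)^{-2}$, and all its jumps are downward. Hence
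\[
G_i'(x)\ge-\min\{1,\ i^{-p}\dist(3+x,I_i)^{-2}\}.
\]
For small $c$, the $ci^{-2}$-neighborhoods of the intervals $I_i$ are pairwise disjoint. So $\sum_i(G_i')_-\le1+C\sum_ii^{4-p}=:C_0<\infty$. On the other hand, $b$ jumps from $1$ to $0$ at $\alpha_i$, and $G_i'\ge\frac12$ on $(0,i^{-p})$. Therefore $G(x)+C_0x$ is nondecreasing, and
\begin{equation}\label{cusp}
G(x)-G(0)\ge cx^{1-1/p}\qquad\text{for small }x>0 .
\end{equation}

Define $u(x)=2G(x)+2(C_0+1)(x+2)$ on $I_1:=(-1,1)$, where it is positive and strictly increasing. Let $u=1+\sup_{I_1}u$ on $S$, and $u=0$ elsewhere. Then $u\in L^2$ and $[u]_K<\infty$. Set
\[
H_\eta(x)=\int_\R\sgn(u(x)-u(y))K^\eta(x-y)\,dy,\qquad\text{with }\sgn0=0 .
\]
Let $\phi_i(x)=\int_\R|\chi_{I_i}(x)-\chi_{I_i}(y)|\,|x-y|^{-1-s}\,dy$. Since $K$ is even and $u$ is strictly increasing on $I_1$, we have $|H_\eta|\le C\sum_{i\ge1}\phi_i$. As $s<\frac12$, we have $\|\phi_i\|_{L^2}=C|I_i|^{1/2-s}$, which is summable. By dominated convergence, $H_\eta$ converges in $L^2$ to a function $H$ as $\eta\to0$. Symmetrizing, we find $\int Hw\le[w]_K$ for all $w\in L^2$, with equality for $w=u$. Thus $u$ is the minimizer of $\F_{K,f}$ for $f:=u+H\in L^2$.

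For $x\in I_1$ we have
\[
H(x)=2\int_1^\infty K(y-x)\,dy-2\int_S|y-x|^{-1-s}\,dy-2G(x),
\]
and the first two terms are Lipschitz near $0$. So $f$ is Lipschitz near $0$. By \eqref{cusp}, $u$ is not $\beta$-H\"older continuous at $0$ for any $\beta>1-1/p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bessas} K. Bessas, Fractional total variation denoising model with $L^1$ fidelity, \emph{Nonlinear Anal.} 222 (2022), 112926.
\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BDLV} C. Bucur, S. Dipierro, L. Lombardini, E. Valdinoci, Continuity of $s$-minimal functions, \emph{Calc. Var. Partial Differential Equations} 64 (2025).
\bibitem{Cabre} X. Cabr\'e, Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory, \emph{Ann. Mat. Pura Appl.} 199 (2020), 1979--1995.
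\bibitem{CC} X. Cabr\'e, M. Cozzi, A gradient estimate for nonlocal minimal graphs, \emph{Duke Math. J.} 168 (2019), 775--848.
\bibitem{Caf} L. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, \emph{Rev. Mat. Iberoam.} 3 (1987), 139--162.
\bibitem{CCV} L. Caffarelli, C. H. Chan, A. Vasseur, Regularity theory for parabolic nonlinear integral operators, \emph{J. Amer. Math. Soc.} 24 (2011), 849--869.
\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, Nonlocal minimal surfaces, \emph{Comm. Pure Appl. Math.} 63 (2010), 1111--1144.
\bibitem{CCN} V. Caselles, A. Chambolle, M. Novaga, Regularity for solutions of the total variation denoising problem, \emph{Rev. Mat. Iberoam.} 27 (2011), 233--252.
\bibitem{CSV} E. Cinti, J. Serra, E. Valdinoci, Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces, \emph{J. Differential Geom.} 112 (2019), 447--504.
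\bibitem{DGKS} L. Diening, F. Gmeineder, M. Kassmann, L. Schleef, Regularity for nonlocal functionals with linear growth, arXiv:2612.48273.
\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, A strict maximum principle for nonlocal minimal surfaces, arXiv:2308.01697.
\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.
\bibitem{Mercier} G. Mercier, Continuity results for TV-minimizers, \emph{Indiana Univ. Math. J.} 67 (2018); arXiv:1605.09655.
\bibitem{NO} M. Novaga, F. Onoue, Local H\"older regularity of minimizers for nonlocal variational problems, \emph{Commun. Contemp. Math.} 25 (2023), no.~10, 2250058.
\bibitem{Porretta} A. Porretta, On the regularity of the total variation minimizers, \emph{Commun. Contemp. Math.} 23 (2021); arXiv:1909.01695.
\bibitem{ROF} L. Rudin, S. Osher, E. Fatemi, Nonlinear total variation based noise removal algorithms, \emph{Phys. D} 60 (1992), 259--268.
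\end{thebibliography}

\end{document}
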